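\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ser}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Diffusion limits and optimal control of processor sharing queues\\ with a dynamic sharing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A processor sharing server runs at a speed that depends on the number of jobs in service, and a controller decides when waiting jobs are admitted. Job sizes have a general distribution with finite variance. We prove a conjecture of Gupta and Zhang: if the sharing limit is a function of the workload, then in heavy traffic the state collapses onto the workload, which converges to a reflected diffusion. For Poisson arrivals we then find the limit of the optimal mean number of jobs over all nonidling admission policies. It is the value of a one-dimensional drift control problem, and it is approached by admitting jobs in periodic batches. The control problem built on the collapse can overestimate this value by an arbitrarily large factor. When the speed is constant the factor is at most $4/3$, and ordinary processor sharing is asymptotically optimal if the squared coefficient of variation of the job size is at least $3$.
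\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks how many jobs should be allowed to share a server. The system has one server and an unlimited buffer. The jobs in service divide the capacity equally, and the capacity depends on their number. All other jobs wait in order of arrival. A controller chooses when the first waiting job enters service, and an admitted job stays in service until it is complete. The aim is to minimize the mean number of jobs in the system or, equivalently, the mean response time.

The simplest control is a fixed sharing limit. It gives the \emph{limited processor sharing} (LPS) queue, which lies between first-come-first-served and processor sharing (PS). Such limits are common in database and web servers, whose throughput first rises and then falls as more jobs run concurrently \cite{GHB,Schroeder}. Throughput is not the only consideration. When job sizes are highly variable, a larger limit lets short jobs overtake long ones. The best limit therefore depends on the congestion, and it is natural to adjust it over time.

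For a fixed limit and a constant speed, much is known. An early approximation of the mean response time is due to Avi-Itzhak and Halfin \cite{AH88}, and monotonicity in the limit is studied by Nuyens and van der Weij \cite{NW}. Zhang, Dai and Zwart \cite{ZDZ09,ZDZ11} obtained measure-valued fluid and diffusion limits, extending the theorem of Gromoll \cite{Gromoll} for PS. Zhang and Zwart \cite{ZZ} treated the steady state. The dynamic problem was raised by Gupta and Harchol-Balter \cite{GHB}, who proposed heuristics.

The closest work is that of Gupta and Zhang \cite{GZ}. In their heavy traffic regime the $r$th server has speed $1+\theta(n/r)/r$ when it holds $n$ jobs. They proved a diffusion limit for a fixed sharing limit. They conjectured that the \emph{state-space collapse} behind it persists when the limit is a function of the workload. On that basis they formulated a diffusion control problem and gave algorithms for solving it. This leaves two questions. Is the conjecture true? Does the diffusion control problem give the best performance that an admission policy can achieve? To our knowledge both have remained open. Recent heavy traffic results for state-dependent queues \cite{KMS} and for processor sharing with reneging \cite{Loeser} do not address the choice of a sharing limit.

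We answer both questions. Theorem \ref{thm:diffusion} proves the conjecture for renewal arrivals and nonlattice job sizes with finite variance. The limit may be a discontinuous function of the workload. The answer to the second question is no. The workload moves on the time scale $r^2$, whereas the population of the server turns over on the time scale $r$. A controller who acts on the faster scale can keep the remaining job sizes away from equilibrium, and this can be profitable. Theorem \ref{thm:optimal} identifies, for Poisson arrivals, the limit of the optimal cost over all nonidling policies, including those that know the sizes of the jobs present. It also constructs asymptotically optimal policies that observe only arrival and departure times. Theorem \ref{thm:compare} compares the optimum with the value of the problem in \cite{GZ}.

The main idea is taken from Zhang, Dai and Zwart \cite{ZDZ11}. They measure time by the cumulative service given to each job. In this clock the fluid model becomes a nonlinear convolution equation, and the conserved workload selects its equilibrium. They carry this over to the diffusion scale through shifted fluid windows, following Bramson \cite{Bramson} and Williams \cite{Williams}. We use the same clock and the same windows, but we treat the admission process as a free variable. The number of jobs in service and their remaining work are then two convolutions of a single measure, \emph{whatever the policy}. A sharing limit imposes a complementarity condition on these convolutions, and we recover the equation of \cite{ZDZ11}. Without that condition they define a deterministic averaging problem, which supplies the Hamiltonian of the true limiting control problem.

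Several other ingredients have known sources. Our analysis of the convolution equation adapts the maximum principle in Feller's proof of the renewal theorem \cite[Chapter XI]{Feller}. Uniform Glivenko--Cantelli estimates were used for such models in \cite{GK,ZDZ11}. Averaging a fast cycle against a slow workload is familiar from polling systems \cite{CPR,MRW}. Gated PS, the simplest form of batch admission, is analyzed in \cite{AH89,RS}. Bellman equations like the one in Appendix \ref{app:ode} appear in \cite{AHS,GZ}.

Section \ref{sec:model} describes the model and states the results. Section \ref{sec:fluid} studies the fluid model, with and without a sharing limit. Section \ref{sec:ssc} proves the state-space collapse, and Section \ref{sec:opt} proves asymptotic optimality. A Glivenko--Cantelli estimate and a lemma on the Bellman equation are given in Appendices \ref{app:gc} and \ref{app:ode}.

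\subsection{Notation}

Write $\R_+=[0,\infty)$, $a^+=\max(a,0)$ and $a\wedge b=\min(a,b)$. The supremum norm is $\|\cdot\|$, and $\Rightarrow$ denotes convergence in distribution, in the Skorohod $J_1$ topology for processes. Finite measures carry the weak topology. For a distribution function $G$ on $\R_+$, put $\bar G=1-G$ and $f*G(u)=\int_{\R_+}f(u-s)\,G(ds)$. We call $G$ \emph{nonlattice} if it is not concentrated on the multiples of a positive number.

A generic job size $v$ has distribution function $F$, with $F(0)=0$, mean $\beta$ and finite squared coefficient of variation $c_s^2$. Put
\[
I(s)=\int_s^\infty\bar F(x)\,dx=\EE(v-s)^+,\qquad
\bar F_e=\frac{I}{\beta},\qquad
\beta_e=\frac{\EE v^2}{2\beta}=\frac{1+c_s^2}{2}\,\beta .
\]
Thus $F_e$ is the equilibrium distribution of $F$ and $\beta_e$ is its mean. We denote its law by $\nu_e$.

\section{Models and main results}\label{sec:model}

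We first describe the queue and its policies. We then state the three main theorems and outline their proofs.

\subsection{The processor sharing queue with admission control}

Jobs arrive according to a renewal process. The interarrival times are positive, with mean $\beta$ and finite squared coefficient of variation $c_a^2$. The job sizes $v_1,v_2,\ldots$ are i.i.d.\ with distribution $F$ and independent of the arrival times. Work thus arrives at unit rate. Fix a bounded continuous function $\theta:\R_+\to\R$. In the $r$th system, where $r\ge 2\|\theta\|$, the server has speed
\[
\mu^r(n)=1+\theta(n/r)/r\in[\tfrac12,\tfrac32]
\]
when $n\ge1$ jobs are in service, and each of them is served at rate $\mu^r(n)/n$. We drop the superscript $r$ from unscaled processes.

Just before time $0$ there may be a deterministic number of waiting jobs, which are numbered first. There may also be jobs in service with deterministic remaining sizes, and these are not numbered. Let $E(t)$ count the numbered jobs that have entered the system by time $t$, and let $B(t)\le E(t)$ count those that have been admitted. Let $Q=E-B$ be the number of waiting jobs, $Z$ the number in service, and $X=Q+Z$.

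A \emph{policy} is a nondecreasing right-continuous process $B$ with two properties. It is nonidling, so that $Z(t)\ge1$ whenever $X(t)\ge1$. It is also nonanticipating: it may use independent randomization and the arrival times and sizes of the jobs that have entered so far.

The cumulative service per job is
\[
S(t)=\int_0^t\frac{\mu^r(Z(s))}{Z(s)}\,\ind\{Z(s)>0\}\,ds .
\]
Let $u_i$ be the value of $S$ when job $i$ is admitted, so that $u_1\le u_2\le\cdots$. The measure $\ser(t)$ has a unit atom at the remaining size of each job in service. It satisfies
\begin{equation}\label{eq:dyn}
\ser(t)((s,\infty))=\ser(0-)((s+S(t),\infty))+\sum_{i\le B(t)}\ind\{v_i>s+S(t)-u_i\},\qquad s\ge0 .
\end{equation}
The work in service and the total workload are
\[
Y(t)=\int_0^\infty\ser(t)((s,\infty))\,ds,\qquad W(t)=Y(t)+\sum_{B(t)<i\le E(t)}v_i .
\]
Diffusion scaling is indicated by a hat. Thus $\hat W^r(t)=W(r^2t)/r$, and similarly for $X$, $Z$, $Y$ and $\ser$.

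\subsection{Main results}

Let $k:\R_+\to[0,\infty]$ be a Borel function that is continuous outside a closed set $\mathcal D$ of Lebesgue measure zero.

\begin{defn}\label{def:follow}
A policy \emph{follows the limit $k$} if the following hold.
\begin{itemize}
\item[(P1)] A job is admitted at time $t$ only if fewer than $\max\{1,rk(W(t)/r)\}$ jobs are already in service.
\item[(P2)] After the admissions at an arrival or departure epoch $t$, either $Q(t)=0$ or $Z(t)\ge rk(W(t)/r)$.
\end{itemize}
\end{defn}

The limit may be monitored continuously or only at arrivals and departures. No job is evicted when it falls. Define
\[
z^*(w)=k(w)\wedge\frac{w}{\beta_e},\qquad x^*(w)=z^*(w)+\frac{w-\beta_ez^*(w)}{\beta}.
\]
These are the amounts of jobs in service and in the system under the lifting map of \cite{ZDZ11}, with the limit set to $k(w)$. We assume that for some $w_0\ge0$,
\begin{equation}\label{eq:init}
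\hat\ser^r(0-)\to z^*(w_0)\nu_e,\qquad \hat Y^r(0-)\to\beta_ez^*(w_0),\qquad \hat X^r(0-)\to x^*(w_0).
\end{equation}
An empty system satisfies this with $w_0=0$. Our first result is the conjecture of \cite{GZ}.

\begin{theorem}\label{thm:diffusion}
Let $F$ be nonlattice, assume \eqref{eq:init}, and let each system follow the limit $k$. Then $\hat W^r\Rightarrow W^*$, where $W^*$ is the diffusion on $\R_+$, reflected at $0$ and started at $w_0$, with drift $-\theta(z^*(\cdot))$ and variance $\sigma^2=\beta(c_a^2+c_s^2)$. If $k$ is continuous, then
\[
(\hat W^r,\hat X^r,\hat\ser^r)\Rightarrow\bigl(W^*,\,x^*(W^*),\,z^*(W^*)\nu_e\bigr).
\]
\end{theorem}

We turn to optimal control. Here arrivals are Poisson, so that $\sigma^2=2\beta_e$, and the system starts empty. The distribution $F$ may be lattice. We assume that the server can keep up at some level of sharing:
\begin{equation}\label{eq:stable}
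\theta(z)>0\quad\text{for some }z\ge0 .
\end{equation}
The limiting problem is described through finite lists of batches.

\begin{defn}\label{def:schedule}
A \emph{schedule} is a nonzero measure $a=\sum_{l=1}^m\alpha_l\delta_{s_l}$ with $\alpha_l>0$ and $s_l\ge0$. Put
\begin{equation}\label{eq:zy}
z_a(u)=\int_{(-\infty,u]}\bar F(u-s)\,a(ds),\qquad y_a(u)=\int_{(-\infty,u]}I(u-s)\,a(ds).
\end{equation}
The \emph{height} of $a$ is $h_a=\sup_uy_a(u)$, and its \emph{duration} is $T_a=\int z_a(u)\,du=\beta a(\R_+)$. For a continuous function $f(z,y)$, put
\[
\av{f}_a=\frac1{T_a}\int_0^\infty f(z_a(u),y_a(u))\,z_a(u)\,du .
\]
\end{defn}

A schedule admits the amount $\alpha_l$ of jobs when the cumulative service equals $s_l$. The amounts of jobs and of work in service are then $z_a$ and $y_a$. Real time advances by $z_a\,du$, so $\av{\cdot}_a$ is a time average. A schedule can be run at workload $w$ if $h_a\le w$, and the buffer then holds the amount $(w-y_a)/\beta$ of jobs.

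Scaling schedules to unit height, let $\mathcal A(w)$ be the closure of the set of pairs
\[
(c,d)=\bigl(w\av{z+(1-y)/\beta}_a,\ \av{\theta(wz)}_a\bigr),\qquad h_a\le1 .
\]
Here $c$ is the average number of jobs and $-d$ is the average drift of the workload. A \emph{control} is a Borel function $w\mapsto(c(w),d(w))\in\mathcal A(w)$. Its cost is
\begin{equation}\label{eq:J}
J=\frac{\int_0^\infty c(w)\psi(w)\,dw}{\int_0^\infty\psi(w)\,dw},\qquad
\psi(w)=\exp\Bigl(-\frac1{\beta_e}\int_0^wd(s)\,ds\Bigr),
\end{equation}
with $J=\infty$ if $\psi$ is not integrable. This is the stationary mean of $c$ for the reflected diffusion with drift $-d$. Let $\gamma^*$ be the infimum of $J$ over all controls.

\begin{theorem}\label{thm:optimal}
Let arrivals be Poisson and assume \eqref{eq:stable}. Then
\[
\lim_{r\to\infty}\ \inf_{B}\ \limsup_{t\to\infty}\frac1{rt}\,\EE\int_0^tX(s)\,ds=\gamma^*<\infty ,
\]
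where the infimum is over all policies. The limit is the same if only policies that observe nothing but arrival and departure times are allowed.
\end{theorem}

For each Borel function $k$, the pair $(x^*,\theta(z^*))$ is a control, by Lemma \ref{lem:sched}(c) below. Let $\gamma_0\ge\gamma^*$ be the infimum of $J$ over these controls. It is the value of the diffusion control problem of \cite{GZ}.

\begin{theorem}\label{thm:compare}
\begin{itemize}
\item[(a)] If $F$ is exponential, then $\gamma_0=\gamma^*$ for every $\theta$ satisfying \eqref{eq:stable}.
\item[(b)] Let $\theta$ be a positive constant. Then $\gamma_0\le\frac43\gamma^*$. If $c_s^2\ge3$, then $\gamma_0=\gamma^*=1/\theta$, and admitting every job on arrival is asymptotically optimal. If $F(s)=s^{2/5}$ on $[0,1]$, then $\gamma^*<\gamma_0$.
\item[(c)] If $c_s^2>1$, then for each $\eta>0$ there is a nondecreasing $\theta$ satisfying \eqref{eq:stable} such that
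\[
\gamma_0\ge\Bigl(\frac{1+c_s^2}{2}-\eta\Bigr)\gamma^* .
\]
\end{itemize}
\end{theorem}

\begin{rem}
We prove Theorem \ref{thm:optimal} only for Poisson arrivals. The set $\mathcal A(w)$ is defined by a deterministic variational problem, and we do not have a closed form for it in general.
\end{rem}

\subsection{Outline of proof}

Theorem \ref{thm:diffusion} rests on the following collapse, which is proved in Section \ref{sec:ssc}.

\begin{theorem}\label{thm:ssc}
Under the assumptions of Theorem \ref{thm:diffusion}, fix $T>0$ and a compact set $\mathcal K\subset\R_+\setminus\mathcal D$. The supremum of
\[
\bigl|\hat X^r(t)-x^*(\hat W^r(t))\bigr|+\sup_{s\ge0}\bigl|\hat\ser^r(t)((s,\infty))-z^*(\hat W^r(t))\bar F_e(s)\bigr|
\]
over those $t\le T$ with $\hat W^r(t)\in\mathcal K$ tends to $0$ in probability.
\end{theorem}

We also use the workload equation. Under any policy,
\begin{equation}\label{eq:work}
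\hat W^r=\hat W^r(0)+\hat M^r-\hat D^r+\hat L^r,
\end{equation}
where
\[
\hat M^r(t)=\frac1r\Bigl(\sum_{E(0)<i\le E(r^2t)}v_i-r^2t\Bigr),\qquad
\hat D^r(t)=\int_0^t\theta(\hat Z^r)\ind\{\hat Z^r>0\}\,ds,
\]
and $\hat L^r(t)=r\int_0^t\ind\{\hat W^r=0\}\,ds$. Thus $\hat W^r$ is the Skorohod reflection of $\hat W^r(0)+\hat M^r-\hat D^r$. We have $\hat W^r(0)\Rightarrow w_0$. The process $\hat M^r$ converges to a Brownian motion $M$ with variance $\sigma^2$, and $\hat D^r$ is $\|\theta\|$-Lipschitz. Hence $(\hat M^r,\hat D^r,\hat W^r)$ is tight and its limit points are continuous. This fact does not depend on Theorem \ref{thm:ssc}.

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
Let $(M,D,W^*)$ be a limit point. The input after the first arrival following time $r^2t$ is independent of the history up to $r^2t$. The largest interarrival time and the largest job size on a horizon of order $r^2$ are $o(r)$ in probability. Hence $M$ is a Brownian motion in the filtration generated by $(M,D)$.

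Since $D$ has a bounded derivative, Girsanov's theorem shows that the law of $W^*$ on $[0,T]$ is equivalent to that of a driftless reflected Brownian motion. In particular, $W^*$ spends no time in $\mathcal D\cup\{0\}$. Apply Theorem \ref{thm:ssc} to compact sets that exhaust the complement of $\mathcal D\cup\{0\}$. This gives $D(t)=\int_0^t\theta(z^*(W^*(s)))\,ds$. The resulting reflected equation has a bounded Borel drift, so Girsanov's theorem also gives uniqueness in law. The first assertion follows.

If $k$ is continuous, the second assertion follows from Theorem \ref{thm:ssc} and the continuous mapping theorem.
\end{proof}

For Theorem \ref{thm:optimal} we cut time into windows whose length is a large multiple of $r$. The admissions made in one window form a schedule, and the workload barely moves during it. This gives the lower bound. For the upper bound we run one schedule after another, letting the server empty between them.

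\section{Equilibrium states and schedules for the fluid model}\label{sec:fluid}

Throughout this section the variable $u$ is cumulative service.

\subsection{Convolution identities}

\begin{lem}\label{lem:conv}
Let $a$ be a measure on $\R$ with $\sup_ua([u,u+1])<\infty$, and define $z,y$ by \eqref{eq:zy}. For $w\ge0$ put $q=(w-y)/\beta$ and $x=z+q$. These functions are bounded, and for all $u'<u$,
\begin{align}
x(u)&=q*F(u)+z*F_e(u),\label{eq:key}\\
w&=\int_0^\infty q(u-s)\bar F(s)\,ds+\int_0^\infty z(u-s)\bar F_e(s)\,ds,\label{eq:cons}\\
y(u)-y(u')&=\beta a((u',u])-\int_{u'}^uz(s)\,ds.\label{eq:bal}
\end{align}
Moreover, $x(u)-\|z\|u/\beta$ is nonincreasing.
\end{lem}

\begin{proof}
The functions $\bar F$ and $I$ are nonincreasing and integrable, which gives boundedness. For $u\ge0$, Fubini's theorem gives
\[
I(u)-\int_{[0,u]}I(u-s)\,F(ds)=\beta\bar F(u)-\int_0^u\bar F(u-s)\bar F(s)\,ds .
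\]
Integrating against $a$ yields $y-y*F=\beta(z-z*F_e)$, which is \eqref{eq:key}. Commutativity of convolution gives $\int y(u-s)\bar F(s)\,ds=\int z(u-s)I(s)\,ds$, which is \eqref{eq:cons}. Equation \eqref{eq:bal} follows from $I(0)=\beta$ and $I'=-\bar F$. Finally, $z(u)-z(u')\le a((u',u])$. By \eqref{eq:bal}, therefore, $x(u)-x(u')\le\beta^{-1}\int_{u'}^uz$.
\end{proof}

\subsection{Equilibrium states}

Under a sharing limit $k$ we have $z=x\wedge k$ and $q=(x-k)^+$. Then \eqref{eq:key} is the convolution equation of \cite[Section 3.2]{ZDZ11}, written for a system with an infinite past. We need the following rigidity property for every $k\in[0,\infty]$.

\begin{theorem}\label{thm:liouville}
Let $F$ be nonlattice, $k\in[0,\infty]$ and $w\ge0$. Let $x:(-\infty,0]\to\R_+$ be bounded, with $x(u)-Cu$ nonincreasing for some $C\ge0$. Suppose that $z=x\wedge k$ and $q=(x-k)^+$ satisfy \eqref{eq:key} and \eqref{eq:cons} for all $u\le0$. Then $z\equiv k\wedge(w/\beta_e)$ and $q\equiv(w-\beta_ez)/\beta$.
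\end{theorem}

\begin{proof}
Let $m$ be either $\sup x$ or $\inf x$, and choose $u_n$ with $x(u_n)\to m$. By Helly's theorem a subsequence of $x(u_n+\cdot)$ converges at every point of $(-\infty,0]$. By bounded convergence the limit $\tilde x$ satisfies the hypotheses of the theorem. Also $\tilde x(0)=m$, and $m$ is an extreme value of $\tilde x$.

Suppose $\tilde x(u)=m$. The maps $\xi\mapsto(\xi-k)^+$ and $\xi\mapsto\xi\wedge k$ are nondecreasing and their sum is the identity. So \eqref{eq:key} forces
\begin{align*}
(\tilde x(u-s)-k)^+&=(m-k)^+\quad\text{for $F$-almost every $s$},\\
\tilde x(u-s)\wedge k&=m\wedge k\qquad\ \ \text{for $F_e$-almost every $s$}.
\end{align*}
Put $G=F$ if $m>k$, and $G=F_e$ if $m<k$. If $m=k$, put $G=F_e$ when $m$ was chosen as the supremum and $G=F$ otherwise. In each case $\tilde x(u-s)=m$ for $G$-almost every $s$.

By induction, every convolution power of $G$ is concentrated on $\Sigma=\{s\ge0:\tilde x(-s)=m\}$. The distribution $G$ is nonlattice with finite mean. Blackwell's theorem \cite[Section XI.1]{Feller} states that its renewal measure gives $(s,s+\varepsilon]$ a mass that tends to a positive limit as $s\to\infty$. Hence $\Sigma$ meets every such interval with $s$ large. Since $\tilde x(u)-Cu$ is nonincreasing, it follows that $|\tilde x(u)-m|\le C\varepsilon$ for all sufficiently negative $u$. Thus $\tilde x(u)\to m$ as $u\to-\infty$.

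Letting $u\to-\infty$ in \eqref{eq:cons} gives $w=\beta(m-k)^++\beta_e(m\wedge k)$. The right side is strictly increasing in $m$. Hence $\sup x=\inf x$, and solving for this constant gives the result.
\end{proof}

\subsection{Schedules}

Define the Hamiltonian
\[
H(w,p)=\min_{(c,d)\in\mathcal A(w)}(c-pd),\qquad w\ge0,\ p\in\R .
\]
For $w>0$, scaling gives
\begin{equation}\label{eq:H}
H(w,p)=\inf_{a:\,h_a\le w}\av{z+(w-y)/\beta-p\theta(z)}_a .
\end{equation}

\begin{lem}\label{lem:sched}
\begin{itemize}
\item[(a)] There is a constant $\bar z$ such that $z_a\le\bar zh_a$ for every schedule.
\item[(b)] We have $\int y_a\,du=\beta_eT_a$. If $h_a\le1$, then $\av{y}_a^2\le\beta_e\av{z}_a$.
\item[(c)] If $0\le k\le w/\beta_e$, then $(k+(w-\beta_ek)/\beta,\theta(k))\in\mathcal A(w)$.
\item[(d)] The function $H$ is continuous, and Lipschitz in $p$. Also $H(w,0)=\kappa w$, where
\begin{equation}\label{eq:kappa}
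\kappa=\inf_{h_a\le1}\av{z+(1-y)/\beta}_a\ \ge\ \min_{0\le s\le1}\Bigl(\frac{s^2}{\beta_e}+\frac{1-s}{\beta}\Bigr)>0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $b>0$ with $I(b)>0$. Then $a([u-b,u])\le h_a/I(b)$ for every $u$. Hence $z_a\le(h_a/I(b))\sum_{j\ge0}\bar F(jb)$.

(b) The identity holds because $\int I=\beta\beta_e$. If $y_a\le1$, the Cauchy--Schwarz inequality gives $(\int y_az_a)^2\le\int y_a\int z_a^2=\beta_eT_a^2\av{z}_a$.

(c) Since $\mathcal A(w)$ is closed and the case $w=0$ is trivial, we may assume $0<k<w/\beta_e$. Take $a=(kb/\beta)\sum_{l=0}^{N-1}\delta_{lb}$, which has duration $kNb$. Comparing sums with integrals gives $z_a\le k(1+b/\beta)$ and $y_a\le k(\beta_e+b)$. For $L\le u<Nb$ it also gives
\[
z_a(u)\ge\frac k\beta\int_b^L\bar F,\qquad y_a(u)\ge\frac k\beta\int_b^LI .
\]
Take $b$ small, then $L$ large, then $N$ large. Then $h_a\le w$, and $(z_a,y_a)$ is close to $(k,\beta_ek)$ for all but a small fraction of the duration.

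(d) By (a), the functions $(w,p)\mapsto w\av{z+(1-y)/\beta}_a-p\av{\theta(wz)}_a$ with $h_a\le1$ are equicontinuous on compact sets. They are $\|\theta\|$-Lipschitz in $p$, and $H$ is their infimum. The bound \eqref{eq:kappa} follows from (b).
\end{proof}

The next lemma extends \eqref{eq:H} to paths that are only close to those of a schedule. Some care is needed, because a short stretch of real time can correspond to a long stretch of cumulative service.

\begin{lem}\label{lem:avg}
Given $M,P,\eta>0$, there is a constant $C$ such that the following holds for all sufficiently small $\varepsilon>0$. Let $0<w\le M$ and $|p|\le P$, and let $a$ be a schedule with $h_a\le w+\varepsilon$. Let $z,y$ be nonnegative Borel functions on an interval $\mathcal U\subset\R_+$ with $|z-z_a|\le\varepsilon$ and $|y-y_a|\le\varepsilon$. Suppose that $T_{\mathcal U}=\int_{\mathcal U}z\,du$ is finite, and put
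\[
\Psi(z,y)=z+(w-y)/\beta-p\theta(z)-H(w,p).
\]
Then
\[
\int_{\mathcal U}\Psi(z,y)\,z\,du\ge-\eta(T_a+T_{\mathcal U})-C|T_a-T_{\mathcal U}|-C\int_{\R_+\setminus\mathcal U}z_a\,du .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:sched}(a), all arguments lie in a fixed compact set. By \eqref{eq:H} at level $w+\varepsilon$ and the continuity of $H$,
\[
\int_0^\infty\Psi(z_a,y_a)z_a\,du\ge-\eta T_a/3
\]
for small $\varepsilon$. Write $\Psi=\Psi(0,0)+f$. Replacing the left side above by $\int_{\mathcal U}\Psi(z,y)z\,du$ changes the contribution of $\Psi(0,0)$ by at most $C|T_a-T_{\mathcal U}|$. The contribution of $f$ from outside $\mathcal U$ is at most $C\int_{\R_+\setminus\mathcal U}z_a\,du$ in absolute value. It remains to compare $f(z,y)z$ with $f(z_a,y_a)z_a$ on $\mathcal U$.

We have $|f(z,y)|\le\omega(z)+y/\beta$, where $\omega(z)=z+P\sup_{z'\le z}|\theta(z')-\theta(0)|$. Let $\varepsilon\le b$. On the set $\{z_a\le b\}$ we have $z\le2b$ and $yz\le2by_a+bz$. By Lemma \ref{lem:sched}(b), the integral of $|f(z,y)z|+|f(z_a,y_a)z_a|$ over this part of $\mathcal U$ is at most
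\[
\bigl(\omega(2b)+b/\beta\bigr)(T_{\mathcal U}+T_a)+3b\beta_eT_a/\beta .
\]
Fix $b$ so small that this is at most $\eta(T_{\mathcal U}+T_a)/3$. The set $\{z_a>b\}$ has Lebesgue measure at most $T_a/b$. By uniform continuity, the two integrands differ on it by at most $\eta b/3$ once $\varepsilon$ is small.
\end{proof}

\subsection{Comparison of the two control problems}

The schedule $a=\beta^{-1}\delta_0$ consists of a single batch. It has height $1$ and duration $1$, with $z_a=\bar F/\beta$ and $y_a=I/\beta$. Hence $\av{y}_a=\frac12$ and
\begin{equation}\label{eq:gated}
\av{z+(1-y)/\beta}_a=\frac1{\beta^2}\int_0^\infty\bar F(s)^2\,ds+\frac1{2\beta}\le\frac3{2\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
(a) Here $\beta_e=\beta$ and $y_a=\beta z_a$. So each $(c,d)\in\mathcal A(w)$ has $c=w/\beta$, and $d$ lies in the interval $\theta([0,w/\beta])$. Given a control, let $k(w)$ be the smallest solution of $\theta(k)=d(w)$. This is a Borel function, and $(x^*,\theta(z^*))=(c,d)$.

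(b) The function $\psi$ in \eqref{eq:J} is now the same for all controls. Therefore
\[
\gamma^*=\frac{\kappa\beta_e}{\theta},\qquad\gamma_0=\min\Bigl(\frac1\beta,\frac1{\beta_e}\Bigr)\frac{\beta_e}{\theta}.
\]
Put $\varrho=\beta_e/\beta=(1+c_s^2)/2$. If $\varrho\ge2$, the minimum in \eqref{eq:kappa} is $1/\beta_e$, so $\gamma^*=\gamma_0=1/\theta$. The $M/G/1$ PS queue with speed $1+\theta/r$ holds exactly $r/\theta$ jobs on average in steady state. It is therefore asymptotically optimal by Theorem \ref{thm:optimal}, whose proof does not use the present theorem.

If $\varrho<2$, the minimum in \eqref{eq:kappa} is $(1-\varrho/4)/\beta$. Hence $\gamma_0/\gamma^*\le\min(1,1/\varrho)/(1-\varrho/4)\le4/3$.

For $F(s)=s^{2/5}$ we have $\beta=2/7$, $\beta_e=7/24$ and $\int\bar F^2=8/63$. By \eqref{eq:gated}, $\kappa\le119/36$. This is less than $24/7=\min(1/\beta,1/\beta_e)$.

(c) Now $\beta_e>\beta$. Fix $\delta>0$ so small that $w_1=(1+2\delta)\beta<\beta_e$. Let $\theta$ equal $-A$ on $[0,1]$ and $A'$ on $[1+\delta,\infty)$, and let it be linear in between. Here $A,A'>0$.

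For every $k$ we have $x^*(w)\ge w/\beta_e$, and $\theta(z^*(w))=-A$ for $w\le\beta_e$. So the probability density proportional to $\psi$ gives $[0,(1-\delta)\beta_e]$ mass at most $e^{-A\delta}$. Hence
\[
\gamma_0\ge(1-\delta)(1-e^{-A\delta})\quad\text{for every }A'.
\]
Next use the control $(c,d)=(w/\beta_e,-A)$ for $w<w_1$, and the single batch for $w\ge w_1$. In the latter case the amount in service is at least $(1+2\delta)\bar F(u)$. Since $F(0)=0$, it exceeds $1+\delta$ for a fraction $\phi>0$ of the time, where $\phi$ depends only on $F$ and $\delta$. Thus $d(w)\ge\phi A'-A$ and $c(w)\le3w/(2\beta)$ for $w\ge w_1$. As $A'\to\infty$, the contribution of $[w_1,\infty)$ to both integrals in \eqref{eq:J} vanishes. Hence $\limsup_{A'\to\infty}\gamma^*\le(1+2\delta)\beta/\beta_e$. Choose $\delta$ small, then $A$ large, then $A'$ large.
\end{proof}

\section{Shifted processes and state-space collapse}\label{sec:ssc}

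In this section the assumptions of Theorem \ref{thm:ssc} are in force. We first compare the system with the convolutions \eqref{eq:zy} of its own admission measure. We then look backward from an arbitrary time and apply Theorem \ref{thm:liouville}.

\subsection{Preliminary estimates}

Put $z_0=z^*(w_0)$. Define the admission measure up to time $t$ by
\[
\Lambda_t(du)=\sum_{i\le B(t)}\delta_{u_i}(du)+\frac{rz_0}{\beta}\ind\{u<0\}\,du .
\]
The second term is a fictitious past that accounts for the jobs initially in service.

\begin{lem}\label{lem:est}
Fix $T,\eta>0$. There are constants $M,C_1$ and events $\Omega^r$ with $\liminf_r\PP(\Omega^r)\ge1-\eta$ such that the following hold uniformly on $\Omega^r$ and over times in $[0,r^2T]$, for large $r$.
\begin{itemize}
\item[(i)] $W(t)\le Mr$, and all interarrival times are $o(r)$. For each fixed $L$, $W(t)-W(s)=o(r)$ when $|t-s|\le Lr$.
\item[(ii)] $\Lambda_t([u,u+1])\le C_1r$ for every $u$.
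\item[(iii)] $\beta Q(t)+Y(t)=W(t)+o(r)$.
\item[(iv)] Uniformly in $s\ge0$,
\[
\ser(t)((s,\infty))=\int\bar F(s+S(t)-u)\,\Lambda_t(du)+o(r),\qquad
Y(t)=\int I(S(t)-u)\,\Lambda_t(du)+o(r).
\]
\end{itemize}
\end{lem}

\begin{proof}
Put $N=\lceil2r^2T/\beta\rceil$. With probability tending to one, $E(r^2T)<N$. The tightness noted after \eqref{eq:work} and the finite variances give events of probability at least $1-\eta/2$ on which (i) holds and $\max_{i\le N}v_i\le\varepsilon_rr$, for some $\varepsilon_r\to0$. A diagonal argument lets us require also that, for each fixed $L$, the discrepancy $\mathcal E(N,Lr)$ of Lemma \ref{lem:gc} is $o(r)$ uniformly on these events.

For (ii), choose $b>0$ with $I(b)>0$ and put $n=\lceil2Mr/I(b)\rceil$. Suppose that $n$ consecutive jobs have their values $u_i$ in an interval of length $b$. When the last of them is admitted,
\[
Y\ge\sum(v_i-b)^+=nI(b)-o(r)>Mr .
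\]
This is impossible, and (ii) follows.

In the same way, the buffer cannot hold $\lceil2Mr/\beta\rceil$ jobs. Its contents are consecutive jobs, so their total size is $\beta Q(t)+o(r)$. This is (iii).

To prove (iv) we first control the large jobs. For an integer $l\ge0$ with $2^l\le r$, cut the job indices into consecutive blocks of length $n_l=\lceil C_1r\rceil2^{l+1}$. At most $Cr2^{-l}$ of these blocks meet $\{1,\ldots,N\}$. The number of jobs of size at least $2^l$ in one block is binomial with mean $m_l=n_l\PP(v\ge2^l)$. By Chernoff's bound it exceeds $2m_l+\xi$ with probability at most $e^{-\xi}$. Take $\xi=\xi_l=2\log(r/2^l)+c$. The probability of an exceedance for some $l$ and some block is at most
\[
\sum_{2^l\le r}Cr2^{-l}e^{-c}(2^l/r)^2\le2Ce^{-c}.
\]
Choose $c$ so that this is at most $\eta/2$, and remove this event. This completes the definition of $\Omega^r$.

By (ii), a numbered job in service with size in $[2^l,2^{l+1})$ is among the last $n_l$ jobs admitted. These lie in at most two blocks. Let $L$ be a power of $2$. The total size of the numbered jobs in service with $v_i\ge L$ is at most
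\begin{equation}\label{eq:large}
\sum_{L\le2^l\le\varepsilon_rr}2^{l+2}(2m_l+\xi_l)\le C'r\sum_{2^l\ge L}4^l\,\PP(v\ge2^l)+o(r).
\end{equation}
The last series tends to $0$ as $L\to\infty$, because $\EE v^2<\infty$.

Now split the sum in \eqref{eq:dyn} according to whether $S(t)-u_i<L$. The jobs for which this holds are consecutive, and there are at most $C_1Lr$ of them. Their thresholds $s+S(t)-u_i$ are nonincreasing in $i$. So Lemma \ref{lem:gc} gives (iv) for their contribution. Any other numbered job still in service has size at least $L$, and is covered by \eqref{eq:large}. The corresponding parts of the integrals in (iv) are at most $C_1r\sum_{j\ge L}(\bar F(j)+I(j))$. Letting $L\to\infty$ disposes of these jobs.

It remains to treat the jobs initially in service. By \eqref{eq:init}, $\hat\ser^r(0-)((s,\infty))\to z_0\bar F_e(s)$ uniformly in $s$. By Scheff\'e's lemma the convergence also holds in $L^1(ds)$. The contribution of these jobs is therefore that of the fictitious past, up to $o(r)$.
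\end{proof}

\subsection{Proof of state-space collapse}

\begin{proof}[Proof of Theorem \ref{thm:ssc}]
It suffices to prove the convergence uniformly on the events $\Omega^r$. Take any sequence $r\to\infty$, sample paths in $\Omega^r$, and times $t_r\le r^2T$ with $W(t_r)/r\to w\in\mathcal K$. We show that the required limits hold at $t_r$ along a subsequence. The functions $k$, $z^*$ and $x^*$ are continuous at $w$. Write $k=k(w)$.

Let $a_r$ be the measure $\Lambda_{t_r}/r$, translated so that $S(t_r)$ becomes the origin. Let $z_r,y_r,q_r,x_r$ be the functions that Lemma \ref{lem:conv} associates with $a_r$ and $w$. They are uniformly bounded, by Lemma \ref{lem:est}(ii). For $-S(t_r)\le u<0$, let $t_r(u)$ be the last time at which $S$ equals $S(t_r)+u$. Put $t_r(0)=t_r$, and put $t_r(u)=0-$ for $u<-S(t_r)$. By Lemma \ref{lem:est}(iv) and \eqref{eq:init},
\begin{equation}\label{eq:shift}
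Z(t_r(u))/r=z_r(u)+o(1),\qquad Y(t_r(u))/r=y_r(u)+o(1).
\end{equation}

\emph{Step 1: the workload is frozen.} Fix $L$. We claim that $W/r\to w$ uniformly on $[t_r(-L),t_r]$. Since $Z=O(r)$, the server is busy for a time $O(r)$ in this interval. If the system is never empty there, the claim follows from Lemma \ref{lem:est}(i). Otherwise every time in the interval is within $O(r)$ of a time at which it is empty. Then $W=o(r)$ throughout the interval, and so $w=0$. This proves the claim. In particular, $w=w_0$ if $t_r(-L)=0-$ for infinitely many $r$.

\emph{Step 2: complementarity.} Fix $u\le0$ and put $t=t_r(u)$. Let $(z,q)$ be a limit point of $(z_r(u),q_r(u))$. By Step 1, \eqref{eq:shift} and Lemma \ref{lem:est}(iii), we have $q_r(u)=Q(t)/r+o(1)$. Hence $q\ge0$.

Let $t'$ be the last admission time up to $t$, or $0-$ if there is none. Then $Z(t)\le Z(t')$. If $t'\ge t_r(u-L)$, then Step 1 together with (P1) or \eqref{eq:init} gives $Z(t')/r\le k+o(1)$. If not, then $a_r((u-L,u])=0$, and so $z_r(u)\le C_1\sum_{j\ge L}\bar F(j)$. Letting $L\to\infty$ gives $z\le k$.

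Suppose $q>0$. Let $t''$ be the last arrival or departure epoch up to $t$, or $0-$ if there is none. Then $Q(t'')\ge Q(t)$ and $Z(t'')\le Z(t)$. Also $t-t''=o(r)$, so $W(t'')/r\to w$. Now (P2) or \eqref{eq:init} gives $z\ge k$.

It follows that, for every $u\le0$,
\[
z_r(u)-x_r(u)\wedge k\to0,\qquad q_r(u)-(x_r(u)-k)^+\to0 .
\]

\emph{Step 3: the limit.} By Lemma \ref{lem:conv} and Helly's theorem, a subsequence of $x_r$ converges at every point of $(-\infty,0]$. By Step 2 and bounded convergence, the limit satisfies the hypotheses of Theorem \ref{thm:liouville}. Therefore
\[
x_r(u)\to x^*(w),\qquad z_r(u)\to z^*(w),\qquad y_r(u)\to\beta_ez^*(w)
\]
for every $u\le0$. Taking $u=0$ gives $X(t_r)/r\to x^*(w)$.

By \eqref{eq:bal}, $a_r((u',u])\to z^*(w)(u-u')/\beta$ for all $u'<u\le0$. Together with Lemma \ref{lem:est}(ii), this gives
\[
\int\bar F(s-u)\,a_r(du)\to\frac{z^*(w)}{\beta}\int_0^\infty\bar F(s+u)\,du=z^*(w)\bar F_e(s),\qquad s\ge0 .
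\]
The convergence is uniform in $s$, since the functions are nonincreasing and the limit is continuous and vanishes at infinity. Lemma \ref{lem:est}(iv) completes the proof.
\end{proof}

\section{Asymptotic optimality}\label{sec:opt}

We now prove Theorem \ref{thm:optimal}. Arrivals are Poisson with rate $1/\beta$ and the system starts empty. In this section only space is scaled: $w(t)=W(t)/r$, and $x(t)$, $y(t)$, $z(t)$ are defined in the same way.

\subsection{The workload martingale}

\begin{lem}\label{lem:dynkin}
Let $p:\R_+\to\R$ satisfy $p(0)=0$ and have a bounded, uniformly continuous derivative. Put $\varphi(w)=\int_0^wp$. There are constants $\varepsilon_r\to0$ such that, under every policy,
\[
r^2\varphi(w(t))-\int_0^t\bigl[\beta_ep'(w(s))-\theta(z(s))p(w(s))+e_r(s)\bigr]ds
\]
is a local martingale for some process $e_r$ with $|e_r|\le\varepsilon_r$.
\end{lem}

\begin{proof}
Use the filtration in which job sizes are revealed on arrival. Between arrivals, $r^2\varphi(w(t))$ changes at rate $-(r+\theta(z))p(w)$. This is also true when the system is empty, because $p(0)=0$. The jumps are compensated at rate
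\[
\beta^{-1}r^2\,\EE\bigl[\varphi(w+v/r)-\varphi(w)\bigr]=rp(w)+\beta_ep'(w)+e_r .
\]
By Taylor's formula, $|e_r|\le\beta^{-1}\EE[v^2\omega(v/r)]$, where $\omega$ is the modulus of continuity of $p'$. Since $\omega$ is bounded, this tends to $0$.
\end{proof}

\subsection{The lower bound}

Fix $0<g<\gamma^*$. Lemma \ref{lem:ode}(a) provides a continuously differentiable function $p$ with compact support such that $p(0)=0$ and $\beta_ep'(w)+H(w,p(w))\ge g$. Put
\[
\Delta(t)=x(t)+\beta_ep'(w(t))-\theta(z(t))p(w(t))-g .
\]
Then $\Delta\ge-C_0$ for a constant $C_0>0$. The function $\varphi$ in Lemma \ref{lem:dynkin} is bounded. It is therefore enough to show that, for each $\eta\in(0,1)$,
\begin{equation}\label{eq:lower}
\liminf_{r\to\infty}\ \inf_B\ \liminf_{t\to\infty}\frac1t\,\EE\int_0^t\Delta(s)\,ds\ge-7\eta .
\end{equation}

\emph{Step 1: constants and good windows.} Since $\beta_ep'(0)\ge g$, there is $w_-\in(0,1)$ such that $\Delta(t)\ge-\eta$ whenever $w(t)\le2w_-$. Choose $M>\beta g+2$ such that $p$ vanishes on $[M-1,\infty)$ and
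\[
2\beta_eg^2/(M-\beta g-2)\le\eta .
\]
Take $\varepsilon\in(0,w_-)$ small enough for Lemma \ref{lem:avg} with $P=\|p\|$. Decrease it so that
\begin{equation}\label{eq:eps}
\varepsilon/\beta+\beta_e|p'(w)-p'(w')|+\|\theta\|\,|p(w)-p(w')|\le\eta\quad\text{if }|w-w'|\le\varepsilon .
\end{equation}
Two more constants, $L$ and $T>M+3$, will be chosen at the end. Put $K=2(T+M+2)/\beta+g+1$.

The $n$th window is the interval $(nTr,(n+1)Tr]$, and $w_n=w(nTr)$. Call a window \emph{good} if the following hold.
\begin{itemize}
\item At most $2Tr/\beta$ jobs arrive in it.
\item The work that has arrived since its start always differs from the elapsed time by at most $\varepsilon r/8$.
\item The discrepancy of Lemma \ref{lem:gc}, over all blocks among the last $Kr$ jobs to arrive by its end, is at most $\varepsilon r/2$.
\end{itemize}
These conditions do not involve the policy. The sizes are independent of the arrival times, so Lemma \ref{lem:gc} applies to the third condition. Hence the probability that a window is good tends to one, uniformly in $n$. For large $r$, the Lipschitz property of the Skorohod map gives $|w(t)-w_n|\le\varepsilon/2$ throughout a good window.

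\emph{Step 2: small and large workloads.} In a good window with $w_n\le w_-$ we have $\Delta\ge-\eta$.

In a good window with $w_n>M$ we have $\Delta=x-g\ge-g\ind\{x<g\}$. If $x<g$, then the buffer holds fewer than $gr$ jobs, whose total size is at most $(\beta g+1)r$. So $y>M-\beta g-2$ while $z<g$. Hence
\[
\Delta\ge-\frac{g^2}{M-\beta g-2}\cdot\frac YZ .
\]
Each job contributes at most $v_i^2/2$ to $\int Y\,dS$. Therefore, under any policy,
\[
\EE\int_0^t\frac YZ\,\ind\{Z>0\}\,ds\le2\,\EE\int_0^tY\,dS\le\EE\sum_{i\le E(t)}v_i^2=2\beta_et .
\]
These windows thus contribute at least $-\eta$ to the time average in \eqref{eq:lower}.

\emph{Step 3: intermediate workloads.} Consider a good window with $w_-<w_n\le M$. The server is busy throughout. As in the proof of Lemma \ref{lem:est}, the buffer holds at most $2(M+2)r/\beta+1$ jobs. So the third condition covers every job that waits or is admitted during the window. In particular, $Q/r\ge(w_n-y)/\beta-\varepsilon/\beta$. By \eqref{eq:eps} and the choice of $p$,
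\begin{equation}\label{eq:DeltaPsi}
\Delta\ge\Psi(z,y)-\eta,
\end{equation}
where $\Psi$ is the function in Lemma \ref{lem:avg} with parameters $w_n$ and $p(w_n)$.

Parametrize the window by the cumulative service $u\in[0,U]$ since its start. Then $dt=rz\,du/\mu^r(Z)$, so $\int_0^Uz\,du=T+O(1/r)$. Call a job \emph{old} if it was in service at the start of the window, and \emph{new} if it is admitted during the window. Write $z^o,y^o$ for the contributions of the old jobs to $z,y$. Let $a$ be the schedule with an atom of mass $1/r$ at the admission point of each new job. There are new jobs, since $T>M+3$.

By the third condition, the contributions of the new jobs to $z$ and $y$ are within $\varepsilon/2$ of $z_a$ and $y_a$ on $[0,U]$. Since $y\le w_n+\varepsilon/2$ and $y_a$ decreases after $U$, we get $h_a\le w_n+\varepsilon$. The total size of the new jobs, divided by $r$, equals $\int_0^Uz\,du+y(U)-y(0)$. It is also within $\varepsilon/2$ of $T_a$. Hence $|T_a-T|\le M+3$.

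The functions $z^o$ and $y^o$ are nonincreasing. Let $u_*$ be the first point at which both are at most $\varepsilon/2$, or $U$ if there is none. We have $\int z^o\,du\le M$. Old jobs of size at most $L$ contribute at most $LM$ to $\int y^o\,du$. Therefore
\begin{equation}\label{eq:ustar}
\varepsilon u_*/2\le M+LM+\Gamma_n ,
\end{equation}
where $r\Gamma_n$ is the integral over the window, with respect to $dS$, of the remaining work of all jobs in service whose size exceeds $L$.

On $\mathcal U=[u_*,U)$ we have $|z-z_a|\le\varepsilon$ and $|y-y_a|\le\varepsilon$. By Lemma \ref{lem:sched}(a) and the identity $\int_U^\infty z_a\,du=y_a(U)$, each of
\[
\int_0^{u_*}z\,du,\qquad\int_{\R_+\setminus\mathcal U}z_a\,du,\qquad|T_a-T_{\mathcal U}|
\]
is at most $C(1+u_*)$ for large $r$, where $C$ does not depend on $L$ or $T$. Use $\Delta\ge-C_0$ on $[0,u_*)$. On $\mathcal U$ use \eqref{eq:DeltaPsi} and Lemma \ref{lem:avg}. Since $\Psi$ is bounded on $\mathcal U$ and $\mu^r=1+O(1/r)$, for large $r$ we obtain
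\begin{equation}\label{eq:window}
\frac1{Tr}\int_{nTr}^{(n+1)Tr}\Delta(s)\,ds\ge-4\eta-\frac{C'(1+u_*)}{T},
\end{equation}
where $C'$ does not depend on $L$ or $T$.

\emph{Step 4: summation.} As in Step 2,
\[
\EE\sum_{n<N}\Gamma_n\le NT\delta_L,\qquad\delta_L=\frac{\EE[v^2\ind\{v>L\}]}{2\beta}.
\]
By \eqref{eq:ustar}, the expected average over windows of the last term in \eqref{eq:window} is at most
\[
\frac{C'}{T}\Bigl(1+\frac{2M(1+L)}{\varepsilon}\Bigr)+\frac{2C'\delta_L}{\varepsilon}.
\]
Choose $L$, and then $T$, so that this is at most $\eta$. The windows that are not good contribute at least $-C_0\,o(1)$. Adding the contributions proves \eqref{eq:lower}. Letting $g\uparrow\gamma^*$ gives the lower bound in Theorem \ref{thm:optimal}.

\subsection{Batch policies and the upper bound}

Fix $g>\gamma^*$ and $\eta>0$. Take $p$, $A$, $w_+$ and the schedule $a_\infty$ from Lemma \ref{lem:ode}(b). Put
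\begin{align*}
G(t)&=x(t)+\beta_ep'(w(t))-\theta(z(t))p(w(t)),\\
\mathcal G(w,a)&=\beta_ep'(w)+\av{z+(w-y)/\beta-p(w)\theta(z)}_a .
\end{align*}
Let $w_-\in(0,w_+)$ be a small constant, to be fixed below.

By \eqref{eq:H} and the inequality $\beta_ep'+H(w,p)\le g$, each $w\in[w_-,w_+]$ has a schedule with
\begin{equation}\label{eq:assign}
h_a<w,\qquad\mathcal G(w,a)<g+\eta .
\end{equation}
The first inequality is made strict by scaling the schedule down slightly. Both conditions are open in $w$. So we can divide $[w_-,w_+)$ into finitely many intervals, and assign to each a schedule that satisfies \eqref{eq:assign} on its closure. To $[w_+,\infty)$ we assign $a_\infty$, which satisfies \eqref{eq:assign} there. We translate every schedule so that its first atom is at $0$.

The policy runs in cycles, each of which begins with the server empty. Suppose that $n$ jobs are waiting at the beginning of a cycle, and put $\tilde w=\beta n/r$.
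\begin{itemize}
\item If $n=0$, the cycle ends at the next arrival.
\item If $0<\tilde w<w_-$, one job is admitted, and the cycle ends when it departs.
\item Otherwise let $\sum_l\alpha_l\delta_{s_l}$ be the schedule assigned to $\tilde w$. Start a clock that measures cumulative service, and admit $\lfloor r\alpha_l\rfloor$ jobs when it reads $s_l$. If the server empties early, move the clock forward to the next $s_l$. If too few jobs are waiting for some batch, cancel that batch and all later ones. The cycle ends when no batch remains and the server is empty.
\end{itemize}
The first batch is always available, because $h_a<\tilde w$. For large $r$ this is therefore a nonidling policy, and it uses only arrival and departure times. Given the observations up to the start of a cycle, the waiting jobs have i.i.d.\ sizes and future arrivals are Poisson. So the law of the cycle depends only on $n$.

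\begin{lem}\label{lem:cycle}
If $w_-$ is small enough, then for all large $r$ and all $n\ge0$, the expected integral of $G-g-\eta$ over a cycle that starts with $n$ jobs is at most $0$.
\end{lem}

\begin{proof}
If $n=0$, then $G=\beta_ep'(0)=g$ throughout the cycle.

Since $p'$ is bounded and continuous, there is a constant $C$ with $G\le g+\eta/2+x+Cw$. A cycle with one job of size $v$ lasts between $2v/3$ and $2v$. Since $\EE v^2<\infty$, the expected integral of $x+Cw$ over it is at most $C'(n+1)/r$. The expected integral of $G-g-\eta$ is thus at most $C'(w_-/\beta+1/r)-\eta\beta/3$. We fix $w_-$ so that this is negative for large $r$.

For the remaining cycles, take any sequence $r\to\infty$ and $n=n_r$ along which the schedule $a$ is fixed and $\tilde w_r\to\tilde w\in[w_-,\infty]$. It suffices to show that the expected integral is eventually negative. Below, $o(\cdot)$ is meant in probability.

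Let $z^r(u)$ and $y^r(u)$ be the scaled number of jobs and work in service at clock value $u$ when no batch is cancelled. They are functions of the first $\sum_l\lfloor r\alpha_l\rfloor$ job sizes. By Lemma \ref{lem:gc}, they converge uniformly to $z_a$ and $y_a$. Also $\int z^r\,du\to T_a$, so $z^r\to z_a$ in $L^1$ by Scheff\'e's lemma.

Suppose that no batch has been cancelled before clock value $u$. Let $m$ be the number of jobs scheduled up to and including $u$. The elapsed real time is then $\beta m-ry^r(u)+o(r)$. The number of arrivals in that time is $m-ry^r(u)/\beta+o(r)$. So the number of jobs left in the buffer after these $m$ admissions is
\[
r(\tilde w_r-y_a(u))/\beta+o(r),
\]
uniformly in $u$. Since $h_a<\tilde w$, this is positive. Thus, with probability tending to one, no batch is cancelled.

The cycle lasts a time $O(r)$, during which $w(t)$ changes by $o(1)$. It starts from $w=\tilde w_r+o(1+\tilde w_r)$. Substituting $dt=rz^r\,du/\mu^r(Z)$, we obtain
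\begin{equation}\label{eq:cyclelimit}
\frac1{r(1+\tilde w_r)}\int_{\text{cycle}}(G-g-\eta)\,dt\ \to\
\begin{cases}
T_a\bigl(\mathcal G(\tilde w,a)-g-\eta\bigr)/(1+\tilde w),&\tilde w<\infty,\\
T_a\bigl(1/\beta-A\av{\theta(z)}_{a_\infty}\bigr),&\tilde w=\infty,
\end{cases}
\end{equation}
in probability. Both limits are negative.

It remains to check uniform integrability. The cycle lasts at most $\ell=2\sum_{i\le ra(\R_+)}v_i$, and the variables $(\ell/r)^2$ are uniformly integrable. Let $N$ be the number of arrivals in a time $\ell$. Then $N/r$ is bounded in $L^2$, and $N$ is independent of the sizes that do not appear in $\ell$. During the cycle, $X+W\le n+N+\sum_{i\le n+N}v_i$. Hence $\sup(1+x+w)/(1+\tilde w_r)$ is bounded in $L^2$. Since $|G|\le C(1+x+w)$, the left side of \eqref{eq:cyclelimit} is uniformly integrable, and the expectations converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
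The lower bound has been proved. For the upper bound fix a large $r$, and let $t^+$ be the first end of a cycle after time $t$. At most $2E(t)+1$ cycles start by time $t$, each with at most $E(t)$ jobs. Given its past, a cycle has a length with bounded second moment. The integral of $1+x+w$ over it has conditional mean at most $C_r(1+n)$. Therefore
\[
\EE t^+=t+O(\sqrt t\,),\qquad\EE\int_0^{t^+}(1+x+w)\,ds<\infty .
\]
Summing Lemma \ref{lem:cycle} over the cycles that start by time $t$ gives $\EE\int_0^{t^+}G\,ds\le(g+\eta)\EE t^+$.

The function $\varphi=\int_0^{\cdot}p$ is bounded below. Apply Lemma \ref{lem:dynkin} at $t^+$, with localization and dominated convergence. This gives
\[
\EE\int_0^{t^+}\bigl[\beta_ep'(w)-\theta(z)p(w)\bigr]ds\ge r^2\inf\varphi-\varepsilon_r\EE t^+ .
\]
Subtracting, we find
\[
\EE\int_0^tx(s)\,ds\le(g+\eta+\varepsilon_r)\EE t^+-r^2\inf\varphi .
\]
Divide by $t$, and let $t\to\infty$ and then $r\to\infty$. Finally let $g\downarrow\gamma^*$ and $\eta\downarrow0$.
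\end{proof}

\appendix

\section{A Glivenko--Cantelli estimate with monotone thresholds}\label{app:gc}

The estimate below is a variant of those in \cite{GK,ZDZ11}. Allowing the threshold to vary along a block is what makes it apply to every policy.

A \emph{block} is a set of consecutive job indices. Let $\mathcal E(N,n)$ be the supremum of the \emph{discrepancy}
\[
\Bigl|\sum_i\bigl(\ind\{v_i>t_i\}-\bar F(t_i)\bigr)\Bigr|+\Bigl|\sum_i\bigl((v_i-t_i)^+-I(t_i)\bigr)\Bigr|
\]
over all blocks in $\{1,\ldots,N\}$ of length at most $n$, and all nonnegative nonincreasing sequences $(t_i)$ indexed by the block.

\begin{lem}\label{lem:gc}
For each $L>0$, $\mathcal E(Lr^2,Lr)/r\to0$ in probability.
\end{lem}

\begin{proof}
Let $D$ be the supremum of the first sum over the same blocks when all the $t_i$ are equal. For one block, the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} bounds the probability that this supremum exceeds $\varepsilon r$ by $2\exp(-2\varepsilon^2r/L)$. There are at most $L^2r^3$ blocks. Hence $D/r\to0$ in probability.

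Given a monotone sequence and an integer $m$, split the block into at most $m+1$ sub-blocks, on each of which $F(t_i)$ varies by at most $1/m$. On each sub-block, compare $t_i$ with its largest and smallest values. This bounds the first sum by $D'=(m+1)D+Lr/m$.

For the second sum, fix $b>0$ and write
\[
(v-t)^+=\int_0^b\ind\{v>t+s\}\,ds+(v-t-b)^+,
\]
with the corresponding decomposition of $I(t)$. The second sum is then at most
\[
bD'+\sum_i(v_i-b)^++LrI(b).
\]
Apply Donsker's theorem to the variables $(v_i-b)^+$, which have finite variance. It shows that the middle term is at most $LrI(b)+o(r)$ in probability, uniformly over the blocks. Let $r\to\infty$, then $m\to\infty$, then $b\to\infty$.
\end{proof}

\section{Test functions for the limiting control problem}\label{app:ode}

By \eqref{eq:stable}, the continuity of $\theta$ and Lemma \ref{lem:sched}(c), there is a schedule $a_\infty$ with $\theta_\infty=\av{\theta(z)}_{a_\infty}>0$. A control that uses it for all $w\ge h_{a_\infty}$ has finite cost. So $\gamma^*<\infty$.

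\begin{lem}\label{lem:ode}
\begin{itemize}
\item[(a)] If $0<g<\gamma^*$, there is a continuously differentiable function $p$ on $\R_+$, with compact support and $p(0)=0$, such that $\beta_ep'(w)+H(w,p(w))\ge g$ for all $w$.
\item[(b)] If $g>\gamma^*$, there is a continuously differentiable function $p$ on $\R_+$, with $p(0)=0$ and $\beta_ep'(0)=g$, such that $\beta_ep'(w)+H(w,p(w))\le g$ for all $w$. Moreover, there are constants $A>1/(\beta\theta_\infty)$ and $w_+>h_{a_\infty}$ such that, for $w\ge w_+$,
\[
p'(w)=A,\qquad\beta_eA+\av{z+(w-y)/\beta-p(w)\theta(z)}_{a_\infty}\le0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
For $g>0$, let $p_g$ solve
\[
\beta_ep_g'=g-H(w,p_g),\qquad p_g(0)=0 .
\]
By Lemma \ref{lem:sched}(d) there is a unique global solution, and $\beta_ep_g'(0)=g$. For any control, with $\psi$ as in \eqref{eq:J},
\begin{equation}\label{eq:odeid}
\beta_e(p_g\psi)'=\bigl(g-H(w,p_g)-d\,p_g\bigr)\psi\quad\text{almost everywhere}.
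\end{equation}

(a) Choose $g'$ and $\eta>0$ with $g<g'<g'+\eta<\gamma^*$. We claim that $p_{g'}$ returns to $0$. Suppose instead that it is positive on $(0,\infty)$. By the equicontinuity in the proof of Lemma \ref{lem:sched}(d), a piecewise constant choice of schedules of height at most $1$ gives a control with $c-d\,p_{g'}\le H(w,p_{g'})+\eta$. Integrating \eqref{eq:odeid} gives
\[
\int_0^w(c-g'-\eta)\psi\le0\quad\text{for every }w .
\]
Since $c(w)\ge\kappa w$, the function $\psi$ is integrable and $J\le g'+\eta<\gamma^*$. This contradiction proves the claim.

Let $w_1>0$ be the first return to $0$. There $p_{g'}'\le0$, so $\kappa w_1\ge g'$. Replace $p_{g'}$ by $0$ on $[w_1,\infty)$. The resulting Lipschitz function satisfies the required inequality, with $g'$ in place of $g$, except at $w_1$. Extend it to an odd function and convolve it with a narrow, even, smooth probability density. Since $H$ is continuous and $g'>g$, the result has the stated properties.

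(b) Take a control with $J<g$. Since $H(w,p)\le c-dp$, equation \eqref{eq:odeid} gives
\[
\beta_ep_g(w)\psi(w)\ge\int_0^w(g-c)\psi\ \to\ (g-J)\int_0^\infty\psi>0
\]
as $w\to\infty$. We have $\int w\psi(w)\,dw<\infty$, so $\liminf_{w\to\infty}w\psi(w)=0$. Hence $\limsup_{w\to\infty}p_g(w)/w=\infty$.

Put $A=(2+1/\beta)/\theta_\infty$. Choose $w_2\ge\max\{h_{a_\infty},\ \beta_eA+\av{z}_{a_\infty}\}$ with $p_g(w_2)\ge Aw_2$. In the region $w\ge w_2$, $p\ge Aw$, we have
\begin{equation}\label{eq:region}
\beta_eA+H(w,p)\le\beta_eA+\av{z+(w-y)/\beta-p\theta(z)}_{a_\infty}\le-w .
\end{equation}
Let $p=p_g$ on $[0,w_2]$. Beyond $w_2$, let $p$ solve
\[
\beta_ep'=(1-\chi)\bigl(g-H(w,p)\bigr)+\chi\beta_eA,\qquad\chi(w)=(w-w_2)\wedge1 .
\]
By \eqref{eq:region}, $g-H(w,p)>\beta_eA$ in a neighborhood of the region. So $p'\ge A$ there, and the solution stays in the region. It also follows that $\beta_ep'\le g-H(w,p)$. Take $w_+=w_2+1$.
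\end{proof}

\end{document}
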